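# N=2 Supergravity in Singular Five Dimensions with General Gaugings and Hypermultiplets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the locally supersymmetric branes, carrying a tension but no fields of their own, on which five-dimensional $N=2$ gauged supergravity can end. The vector multiplets, hypermultiplets and gauge group are arbitrary, and no reflection symmetry of the bulk is assumed. A brane is specified by a subalgebra of the gauge algebra on which the Chern-Simons tensor vanishes, together with an invariant complex Legendrian submanifold of the twistor space of the hypermultiplet manifold. We derive necessary and sufficient conditions and construct the invariant action, up to higher-order fermion terms. It follows that every supersymmetric $AdS_5$ vacuum admits Randall-Sundrum branes, and we determine which gauge symmetries they can preserve. For the $Sp(n')\times Sp(1)$-gauged supergravity of Nishino and Rajpoot we obtain all these branes in closed form, removing both obstructions met by those authors.

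## 1. Introduction

Supergravity on a five-dimensional (5D) space-time ending on branes underlies the supersymmetric Randall-Sundrum scenario [1][2][3][4] and heterotic M-theory [5]. The bulk couplings are known for general matter and gauge groups [6]. It is natural to ask which of these theories admit supersymmetric branes, and what the branes are.

The usual construction divides a circle by a $\mathbb Z_2$ symmetry. In [4] an Abelian coupling constant changes sign at the fixed planes by means of a four-form. Fujita, Kugo and Ohashi [7] extended this off shell to Yang-Mills multiplets and hypermultiplets of definite parities, the sign-changing coupling still being Abelian. Gaugings not aligned with the supersymmetry projection were studied for the universal hypermultiplet in [3] and for pure supergravity in [8]. Formulations on an interval were given by Belyaev [9] for pure supergravity and by McReynolds [10] for vector multiplets. For general gaugings, Lin [11] took all scalars to be even, and found it necessary that the direction of the dressed moment map be independent of the vector multiplet scalars. In all these works the boundary conditions on the matter fields start from parity assignments.

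Nishino and Rajpoot [12] coupled their alternative supergravity, containing a two-form and a dilaton, to hypermultiplets with a gauged $Sp(n')\times Sp(1)$. They obtained a brane action only after reducing $Sp(1)$ to $SO(2)$ and removing the hypermultiplets. They pointed to two obstructions: there is no $Sp(1)$-invariant candidate for the tension, and one hyperino variation remains uncancelled.

In the present paper we dispense with parities, and solve the conditions of local supersymmetry at a boundary. We find that they put no restriction on the gauging or on the scalar manifolds. The solutions depend on an arbitrary holomorphic function of as many variables as there are hypermultiplets, so the orbifold conditions are very special among them. As in [12], we neglect terms quartic in fermions in the action, and quadratic in fermions in the transformation rules.

Several ingredients have precedents. Complex Lagrangian submanifolds and general gauge subgroups are familiar boundary data in rigid supersymmetry [13]. Brane sources deforming the orbifold conditions on hypermultiplets appear in [14], and tensions given by moment maps in [3][4][5][7]. The use of a fermionic boundary term follows [9], and the condition on the Chern-Simons tensor is the absence of the inflow discussed in [10]. What is new here is the necessary and sufficient classification in supergravity, the action for every case in it, and the consequences in sections 5 and 6.

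Section 2 reviews the bulk theory. Section 3 states the classification and proves necessity, and section 4 gives the action and proves sufficiency. Section 5 treats $AdS_5$ vacua, and section 6 the model of [12]. Section 7 contains concluding remarks, and our spinor conventions are in the Appendix.

## 2. Gauged 5D, N=2 Supergravity with Vector Multiplets and Hypermultiplets

We use the theory of [6], in the conventions of [15], with the coupling constants absorbed into the generators. The fields are
$$e_M{}^m,\quad \psi_M,\quad A_M^I,\quad \Phi^\alpha=(\varphi^x,q^X),\quad \chi^\alpha=(\lambda^x,\zeta^X).$$
The vectors take values in a Lie algebra $\mathfrak g$ with structure constants $f_{IJ}{}^K$ and an invariant symmetric tensor $C_{IJK}$.

The $\varphi^x$ are coordinates on the hypersurface $\mathcal M_V$ given by $C_{IJK}h^Ih^Jh^K=1$. With $h_I=C_{IJK}h^Jh^K$, we have
$$\partial_xh^I=-\sqrt{\tfrac23}\,h^I_x,\qquad \partial_xh_I=\sqrt{\tfrac23}\,h_{Ix},\qquad a_{IJ}=h_Ih_J+h_{Ix}h^x_J,\tag{2.1a}$$
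$$h_Ih^I_x=0,\qquad a_{IJ}h^I_xh^J_y=g_{xy},\qquad \xi_I^x\partial_xh^K=f_{IJ}{}^Kh^J.\tag{2.1b}$$
The positive metric $a_{IJ}$ lowers the index $I$, and $\xi_I^\alpha$ are the gauged Killing vectors.

The $q^X$ are coordinates on a quaternionic Kähler manifold $\mathcal M_H$ of dimension $4n_H$. Its complex structures $J_r$ $(r=1,2,3)$, its $Sp(1)$ connection $\omega^r$ and the moment maps $P^r_I$ obey
$$J_rJ_s=-\delta_{rs}+\epsilon_{rst}J_t,\qquad 2\partial_{[X}\omega^r_{Y]}+2\epsilon^{rst}\omega^s_X\omega^t_Y=-\tfrac12J^r_{XY},\tag{2.2a}$$
$$D_XP^r_I\equiv\partial_XP_I^r+2\epsilon^{rst}\omega_X^sP^t_I=-\tfrac12J^r_{XY}\xi^Y_I,\tag{2.2b}$$
$$\xi^X_ID_XP_J=2P_I\times P_J-f_{IJ}{}^KP_K.\tag{2.2c}$$
For $n_H=0$ the $P_I$ are constants. We write $P=h^IP_I$, $P_x=h^I_xP_I$ and $\xi^X=h^I\xi_I^X$. For $v\in\mathfrak g$ we write $P_v=v^IP_I$ and $\xi_v=v^I\xi_I$.

All the fermions are symplectic Majorana doublets, on which $Sp(1)$ acts through $\tau_r=-i\sigma_r$. Our hyperino carries a tangent index, and is constrained by
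$$\Pi\zeta=\zeta,\qquad \Pi\equiv\tfrac14(1+J_r\tau_r).\tag{2.3}$$
Denoting the fermions collectively by $\Psi$, we define the antisymmetric form
$$\Omega^N(\Psi,\Psi')=\bar\psi_M\gamma^{MNP}\psi'_P+\bar\lambda_x\gamma^N\lambda'^x+\tfrac14\bar\zeta_X\gamma^N\zeta'^X.\tag{2.4}$$
The lagrangian is
$$e^{-1}\mathcal L=\tfrac12R-\tfrac14a_{IJ}F^I_{MN}F^{JMN}-\tfrac12g_{\alpha\beta}D_M\Phi^\alpha D^M\Phi^\beta-V+e^{-1}\mathcal L_{CS}-\tfrac12\Omega^M(\Psi,D_M\Psi)+\cdots,\tag{2.5a}$$
$$V=-4P\cdot P+2P_x\cdot P^x+\tfrac34\xi_X\xi^X.\tag{2.5b}$$
Here $D_M\Phi=\partial_M\Phi+A_M^I\xi_I$, and $\mathcal L_{CS}$ is a non-zero multiple of the Chern-Simons form of $C_{IJK}$. The omitted fermion bilinears have no derivatives on the fermions, and their form will not be needed.

The result we take from [6] is that, in the absence of a boundary, the action is invariant under
$$\delta e_M{}^m=\tfrac12\bar\epsilon\gamma^m\psi_M,\qquad \delta\Phi^\alpha=\tfrac i2\bar\epsilon\chi^\alpha,\qquad \delta A^I_M=-\tfrac12h^I_x\bar\epsilon\gamma_M\lambda^x-\tfrac{i\sqrt6}4h^I\bar\epsilon\psi_M,\tag{2.6a}$$
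$$\delta\psi_M=\Big[\nabla_M+(\partial_Mq^X\omega_X+A^I_MP_I)\cdot\tau+\tfrac{i}{4\sqrt6}h_IF^I_{NP}(\gamma_M{}^{NP}-4\delta_M^N\gamma^P)+\tfrac i{\sqrt6}\gamma_MP\cdot\tau\Big]\epsilon,\tag{2.6b}$$
$$\delta\lambda^x=\Big[-\tfrac i2\gamma^MD_M\varphi^x+\tfrac14h^x_IF^I_{MN}\gamma^{MN}+P^x\cdot\tau\Big]\epsilon,\tag{2.6c}$$
$$\delta\zeta^X=4\Pi^X{}_Y\Big[-\tfrac i2\gamma^MD_Mq^Y+\tfrac{\sqrt6}4\xi^Y\Big]\epsilon.\tag{2.6d}$$

## 3. Conditions for Supersymmetric Branes

We describe the singular space-time by its fundamental domain, a manifold with boundary, so that no products of distributions occur. Let $\Sigma$ be a timelike boundary component, with outward unit normal $n$, tangent indices $\mu,\nu$, volume density $\tilde e$ and extrinsic curvature $K_{\mu\nu}=\nabla_\mu n_\nu$. We use a Lorentz frame with $e_\mu{}^n=0$ on $\Sigma$.

On $\Sigma$ the supersymmetry parameter is restricted to a Lorentz-invariant half of its components:
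$$\Gamma\epsilon=\epsilon,\qquad\Gamma\equiv-i\gamma_n\,Q\cdot\tau,\qquad Q\cdot Q=1.\tag{3.1}$$
Subscripts $\pm$ will denote the eigenspaces of $\Gamma$. The induced metric is left free, and the other fields obey Dirichlet conditions
$$\Phi\in\mathcal N,\qquad A_\mu\in\mathfrak h,\tag{3.2a}$$
$$(\psi_\mu,\chi)\in\Lambda.\tag{3.2b}$$
Here $\mathcal N$ is any submanifold of $\mathcal M_V\times\mathcal M_H$, $\mathfrak h$ is any subalgebra of $\mathfrak g$, and $\Lambda$ is any linear subspace. Both $Q$ and $\Lambda$ may depend on $\Phi\in\mathcal N$. The bosonic boundary lagrangian is $\tilde e\,(K-T)$, with $K$ the Gibbons-Hawking term and the tension $T$ any function on $\mathcal N$.

We call the data $(\mathcal N,\mathfrak h,Q,\Lambda,T)$ a *supersymmetric brane* if:

(i) Gauge transformations whose parameters lie in $\mathfrak h$ on $\Sigma$ preserve (3.2a) and the bosonic action.

(ii) The form $\Omega\equiv\Omega^n$ vanishes on $\Lambda$, so that varying the fermion kinetic terms leaves no boundary term.

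(iii) Supersymmetry preserves (3.2) for every $\epsilon$ obeying (3.1), whenever the bosons also obey the Neumann conditions that follow from their action.

Our main result, which is local on the scalar manifold, is the following.

*The supersymmetric branes correspond exactly to the triples $(\mathfrak h,\mathcal N_H,Q)$ with these properties:*

*(a) The tensor $C_{IJK}$ vanishes when all three of its arguments lie in the subalgebra $\mathfrak h$, and the locus*
$$\mathcal N_V=\{\varphi:\ h_I(\varphi)v^I=0\ \text{ for all }v\in\mathfrak h\}\tag{3.3}$$
*is not empty.*

*(b) $\mathcal N_H$ is a submanifold of $\mathcal M_H$ of dimension $2n_H$, and the unit triplet $Q$ is covariantly constant along it.*

*(c) $Q\times P_v=0$ on $\mathcal N_H$ for all $v\in\mathfrak h$.*

*The remaining data are then fixed:*
$$\mathcal N=\mathcal N_V\times\mathcal N_H,\qquad T=\sqrt6\,h^I\,Q\cdot P_I,\tag{3.4a}$$
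$$\Lambda:\quad\psi_{\mu-}=0,\qquad\chi^\parallel_+=0,\qquad\chi^\perp_-=0,\tag{3.4b}$$
*where $\parallel$ and $\perp$ denote components tangent and normal to $\mathcal N$.*

We now prove necessity. We choose the $Sp(1)$ frame over $\mathcal N$ so that $Q=(0,0,1)$, and hence $\tau_3\epsilon=i\gamma_n\epsilon$.

**The bosonic conditions.** The gauge variation of the Chern-Simons term begins with a multiple of $\int_\Sigma C_{IJK}\alpha^IdA^J\wedge dA^K$. The variation of $T$ does not contain $A$, and cannot cancel it. Thus (i) gives $C|_{\mathfrak h}=0$. Every boundary term produced by varying $\mathcal L_{CS}$ now vanishes, since it contains $C_{IJK}$ with all arguments in $\mathfrak h$.

The boundary part of a general variation of the bosonic action is therefore
$$-\int_\Sigma\tilde e\Big[\tfrac12(E^{\mu\nu}-E^\rho{}_\rho\, g^{\mu\nu})\delta g_{\mu\nu}+E_\alpha\delta\Phi^\alpha+a_{IJ}F^I_n{}^\mu\,\delta A^J_\mu\Big],\tag{3.5a}$$
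$$E_{\mu\nu}\equiv K_{\mu\nu}-\tfrac13Tg_{\mu\nu},\qquad E^\alpha\equiv(D_n\Phi^\alpha)^\parallel+\nabla^\alpha T,\tag{3.5b}$$
where $\nabla T$ is the gradient on $\mathcal N$. The Neumann conditions are
$$E_{\mu\nu}=0,\qquad E^\alpha=0,\qquad F_{n\mu}\in\mathfrak h^\perp,\tag{3.6}$$
with $\mathfrak h^\perp$ the orthogonal complement for $a_{IJ}$. They prescribe only normal derivatives. At a given point of $\Sigma$, with a given $\Phi\in\mathcal N$, we can thus choose independently
$$\partial_\mu\Phi\in T\mathcal N,\qquad A_\mu\in\mathfrak h,\qquad F_{\mu\nu}\in\mathfrak h,\qquad F_{n\mu}\in\mathfrak h^\perp,\qquad(D_n\Phi)^\perp.\tag{3.7}$$
Since $\Lambda$ is linear, the contribution of each of these to $\delta\Psi$ must lie in $\Lambda$ separately.

**The gravitino.** Take $\epsilon$ to vanish at the point, with arbitrary tangential derivatives. By (iii), $\Lambda$ contains $(\psi_{\mu+},0)$ for every $\psi_{\mu+}$. By (ii), every element of $\Lambda$ then obeys $\gamma^{\mu\nu}\psi_{\nu-}=0$. Contraction with $\gamma_\mu$ gives $\gamma^\nu\psi_{\nu-}=0$, and hence $\psi_{\mu-}=0$.

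We must therefore require the vanishing of
$$\begin{aligned}(\delta\psi_\mu)_-={}&\tfrac12\Big(K_{\mu\nu}-\sqrt{\tfrac23}P^3g_{\mu\nu}\Big)\gamma^\nu\gamma_n\epsilon+\sum_{r=1,2}(\partial_\mu\Phi^\alpha\omega^r_\alpha+A^I_\mu P^r_I)\tau_r\epsilon\\&+\tfrac i{4\sqrt6}h_IF^I_{\nu\rho}(\gamma_\mu{}^{\nu\rho}-4\delta^\nu_\mu\gamma^\rho)\epsilon,\end{aligned}\tag{3.8}$$
where $\omega^r_\alpha$ is the connection on $\mathcal N$ in our frame. The contraction of the last term with $\gamma^\mu$ is a non-zero multiple of $h_IF^I_{\nu\rho}\gamma^{\nu\rho}\epsilon$. Using (3.6) and the independence of (3.7), we obtain on $\mathcal N$
$$T=\sqrt6P^3,\qquad\omega^1=\omega^2=0,\qquad P^1_v=P_v^2=0,\qquad h_Iv^I=0\qquad(v\in\mathfrak h).\tag{3.9}$$
The second equation says that $Q$ is covariantly constant, and the third is (c). The fourth says that $\mathcal N\subset\mathcal N_V\times\mathcal M_H$.

**The gaugini.** By (2.1), the map $u^I\mapsto h^x_Iu^I$ annihilates $h^I$, and is an isometry from its orthogonal complement onto $T\mathcal M_V$. The image of $v\in\mathfrak h$ is proportional to the gradient of $h_Iv^I$. Hence $\mathcal N_V$ is smooth, its normal space is the image of $\mathfrak h$, and its tangent space is the image of $\mathfrak h^\perp$.

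Since $\delta\Phi=\frac i2\bar\epsilon\chi_-$ must be tangent to $\mathcal N$, all elements of $\Lambda$ obey $\chi_-^\perp=0$. Now $F_{n\mu}$ contributes $\frac12h^x_IF^I_{n\mu}\gamma_n\gamma^\mu\epsilon$ to $\delta\lambda^x_-$, and nothing to $\delta\zeta$. Therefore $T\mathcal N$ contains all of $T\mathcal N_V$. It follows that locally $\mathcal N=\mathcal N_V\times\mathcal N_H$ for some $\mathcal N_H\subset\mathcal M_H$, and that $Q$ does not depend on $\varphi$.

**The hyperini.** From $\omega^{1,2}=0$ and (2.2a), the two-forms $J^{1,2}_{XY}$ vanish on $\mathcal N_H$. Thus $J_1$ and $J_2$ map tangent vectors to normal ones. On the other hand, a normal vector $D_nq=\nu$ contributes
$$\delta\zeta_-=-\tfrac12(J_1\nu\;\tau_1+J_2\nu\;\tau_2)\tau_3\epsilon.\tag{3.10}$$
This must be tangent. The spinors $\tau_1\tau_3\epsilon$ and $\tau_2\tau_3\epsilon$ are independent over the reals, so $J_1$ and $J_2$ also map normal vectors to tangent ones. Hence $\dim\mathcal N_H=2n_H$, which completes (b).

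**The space $\Lambda$.** We now have $\delta A^I_\mu=-\frac12h^I_x\bar\epsilon\gamma_\mu\lambda^x_+$, which lies in $\mathfrak h$ for all $\epsilon$ precisely when $\lambda_+^\parallel=0$. Eq. (2.3) gives $\zeta_+=J_1\tau_1\zeta_-$, so $\zeta^\parallel_+=0$ as well. Thus $\Lambda$ is contained in the space (3.4b).

It also fills that space. It contains every $\psi_{\mu+}$, while $F_{n\mu}$ generates every $\lambda^\parallel_-$ and $(D_n\varphi)^\perp$ every $\lambda_+^\perp$. Finally $(D_nq)^\perp$ generates every hyperino in (3.4b), since these have the form $\zeta=2\Pi\zeta_+^\perp$. This concludes the proof of necessity.

Condition (b) can be solved in general. For $n_H\geq1$, the pairs $(q,Q)$ form the twistor space of $\mathcal M_H$. This is a complex manifold of dimension $2n_H+1$, whose horizontal planes form a holomorphic contact structure [16]. The plane at $(q,Q)$ is $T_q\mathcal M_H$ with complex structure $Q\cdot J$, and its complex symplectic form is built from the other two Kähler forms.

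Condition (b) describes a horizontal submanifold of real dimension $2n_H$. Its tangent spaces are isotropic, and so are their complex spans. An isotropic subspace has complex dimension at most $n_H$, so the tangent spaces are themselves complex. Thus *(b) says that $(\mathcal N_H,Q)$ is a complex Legendrian submanifold*. This description of maximal Kähler submanifolds is known in geometry [17].

By the holomorphic Darboux theorem, Legendrian submanifolds pass through every point, and depend locally on one arbitrary holomorphic function of $n_H$ variables. Since $\mathfrak h=0$ satisfies (a) and (c), the conditions have solutions for every scalar manifold and every gauging. In contrast, the fixed set of a reflection isometry is totally geodesic, and so is determined by its tangent space at one point.

## 4. The Brane Action and Its Invariance

We now assume (a), (b) and (c), and define $\mathcal N$, $T$ and $\Lambda$ by (3.4). By (2.2a) and the dimension of $\mathcal N_H$, the structures $J_{1,2}$ exchange its tangent and normal spaces, while $J_3$ preserves them.

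Let us first confirm (i). For $v,w\in\mathfrak h$ we have $\xi_v(h_Iw^I)=-h_I[v,w]^I=0$ on $\mathcal N_V$, so $\xi^x_v$ is tangent to $\mathcal N_V$. Differentiating (c) along $\mathcal N_H$ and using (2.2b), we find that $J_1\xi_v$ is normal, so $\xi_v^X$ is tangent to $\mathcal N_H$. Finally, (2.1b) and (2.2c) give
$$\xi_v(T)=2\sqrt6\,Q\cdot(P_v\times P)=0.\tag{4.1}$$
Together with $C|_{\mathfrak h}=0$, this proves (i). It also shows that $D_\mu\Phi$ is tangent to $\mathcal N$.

Let $\mathsf R$ be $+1$ on vectors tangent to $\mathcal N$ and $-1$ on normal vectors. We split the boundary fermions into allowed and forbidden parts, $\Psi=\Psi^a+\Psi^f$, with
$$\psi^f_\mu=\psi_{\mu-},\qquad\chi^f=\tfrac12(1+\Gamma\mathsf R)\chi=\chi_+^\parallel+\chi_-^\perp.\tag{4.2}$$
This respects (2.3), because $\Gamma\mathsf R$ commutes with each $J_r\tau_r$. The form $\Omega$ pairs $+$ components with $-$ components, and tangent vectors are orthogonal to normal ones. Hence $\Omega$ vanishes on two allowed or on two forbidden arguments, which proves (ii).

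With these preparations, the total action is
$$\boxed{S=\int d^5x\,\mathcal L+\int_\Sigma d^4x\,\tilde e\,\Big[K-\sqrt6\,h^I\,Q\cdot P_I+\tfrac12\Omega(\Psi^a,\Psi^f)\Big]}\tag{4.3}$$
with one such term for each boundary component. *Its supersymmetry variation vanishes on every configuration obeying the Dirichlet conditions (3.2). Neither the field equations nor the Neumann conditions are needed.*

To prove this, we start with the variations of the Dirichlet conditions. From (2.6a) and (3.4b), $\delta\Phi$ is tangent to $\mathcal N$, $\delta A_\mu\in\mathfrak h$ and $\delta e_\mu{}^n=0$. For the fermions we claim
$$(\delta\psi_\mu)^f=\tfrac12E_{\mu\nu}\gamma^\nu\gamma_n\epsilon,\tag{4.4a}$$
$$(\delta\lambda^x)^f=-\tfrac i2E^x\gamma_n\epsilon+\tfrac12E^x_\mu\gamma_n\gamma^\mu\epsilon,\qquad E^x_\mu\equiv(h^x_IF^I_{n\mu})^\perp,\tag{4.4b}$$
$$(\delta\zeta^X)^f=4\Pi^X{}_Y\big(-\tfrac i2E^Y\gamma_n\epsilon\big).\tag{4.4c}$$
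Eq. (4.4a) is (3.8).

In (2.6c), the $D_\mu\varphi$-term is tangent and of type $-$, and the $F_{\mu\nu}$-term is normal and of type $+$. Both are allowed. The terms with $P^{1,2}_x$ are of type $-$, and their normal components are the $P_v^{1,2}$, which vanish by (c). The tangent part of $P_x^3$ equals $-\frac12\nabla_xT$, so that it completes $D_n\varphi$ to $E^x$. This gives (4.4b).

In (2.6d), the $D_\mu q$-term is allowed. Eq. (2.2b) gives $\nabla T=-\frac{\sqrt6}2J_3\xi^\parallel$ along $\mathcal N_H$. Using $\Pi\tau_3=-\Pi J_3$, we find
$$\Pi\big(-\tfrac i2\nabla T\,\gamma_n\epsilon\big)=-\tfrac12\Pi\,\nabla T\,\tau_3\epsilon=\tfrac12\Pi\,J_3\nabla T\,\epsilon=\tfrac{\sqrt6}4\,\Pi\,\xi^\parallel\epsilon.\tag{4.5}$$
This is the forbidden part of the Killing vector term, and (4.4c) follows. All of (4.4) vanish under (3.6), which proves (iii) and completes the classification.

We next vary the action. In the bulk we integrate by parts until no derivative acts on $\Psi$. The volume term then has the form $\int\bar\Psi Y$, with $Y$ local in $\epsilon$ and the bosons. By the bulk invariance, this vanishes for all $\Psi$ when $\epsilon$ is supported in the interior. Hence $Y$ vanishes identically, and only boundary terms remain.

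The bosonic action leaves (3.5a). The fermion kinetic terms leave $\frac12\Omega(\Psi,\delta\Psi)$, and the omitted bilinears in (2.5a) need no integration by parts. At $\Psi^f=0$, the last term of (4.3) adds $\frac12\Omega(\Psi,(\delta\Psi)^f)$, since the variations of $\Gamma$ and $\mathsf R$ give only cubic terms. The total fermionic contribution is thus $\Omega(\Psi,(\delta\Psi)^f)$. By (4.4) it consists of
$$\bar\psi_\mu\gamma^{\mu n\nu}(\delta\psi_\nu)^f=\tfrac12E_{\nu\rho}\bar\psi_\mu\gamma^{\mu\nu}\gamma^\rho\epsilon=\tfrac12(E^{\mu\nu}-E^\rho{}_\rho\,g^{\mu\nu})\,\delta g_{\mu\nu},\tag{4.6a}$$
$$\bar\lambda_x\gamma_n(\delta\lambda^x)^f=\tfrac i2E^x\bar\epsilon\lambda_x-\tfrac12E^x_\mu\bar\epsilon\gamma^\mu\lambda_x=E_x\delta\varphi^x+a_{IJ}F^I_n{}^\mu\,\delta A^J_\mu,\tag{4.6b}$$
$$\tfrac14\bar\zeta_X\gamma_n(\delta\zeta^X)^f=\tfrac i2E^X\bar\epsilon\zeta_X=E_X\delta q^X.\tag{4.6c}$$
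We have used $\delta g_{\mu\nu}=\bar\epsilon\gamma_{(\mu}\psi_{\nu)}$ and the self-adjointness of $\Pi$. The sum of (4.6) cancels (3.5a) term by term, and therefore $\delta S=0$.

It remains to see that the Neumann conditions are themselves preserved on shell. Let $\mathcal C'$ be the configurations obeying (3.2a) and $e_\mu{}^n=0$, and $\mathcal C\subset\mathcal C'$ those also obeying $\Psi^f=0$. In coordinates and frames adapted to $\mathcal N$, these conditions are linear. A general variation of the fermions in (4.3) leaves the boundary term $\Omega(\delta\Psi^a,\Psi^f)$. A solution $X$, meaning a stationary point of $S$ on $\mathcal C'$, thus lies in $\mathcal C$.

We have shown that $\delta X\in\mathcal C'$ and $S'(X)\cdot\delta X=0$ for all $X\in\mathcal C$. Differentiating this identity at a solution, along any $U\in\mathcal C$, gives
$$S''(X)(U,\delta X)=0,\tag{4.7}$$
because the derivative of $\delta X$ is multiplied by $S'(X)=0$. By (4.4), $\delta X\in\mathcal C$ at a solution. So, to our order in fermions, $\delta X$ obeys the linearized field equations with all the linearized boundary conditions. Supersymmetry generates no further conditions.

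## 5. Randall-Sundrum Branes for General $AdS_5$ Vacua

A supersymmetric $AdS_5$ vacuum is a point $\Phi_*$ at which [15]
$$P_I=h_IP,\qquad\xi^X=0,\qquad k\equiv\sqrt{\tfrac23}\,|P|>0,\tag{5.1}$$
so that $V=-6k^2$. Let $\mathfrak h$ be a subalgebra that is unbroken there, $\xi_v(\Phi_*)=0$.

*A supersymmetric brane through $\Phi_*$ with gauge algebra $\mathfrak h$ exists if and only if:*

*(1) $h_I(\Phi_*)v^I=0$ for $v\in\mathfrak h$, and $C|_{\mathfrak h}=0$;*

*(2) the representation $\mathbb C^{2n_H}$ of $\mathfrak h$ on the hyperini has an invariant Lagrangian subspace.*

*In that case $Q(\Phi_*)$ can be chosen arbitrarily.*

Condition (1) is (a) at $\Phi_*$. Together with (5.1) it gives $P_v(q_*)=0$. Since $P_v$ is the $Sp(1)$ part of the derivative of $\xi_v$ [15], $\mathfrak h$ acts on $T_{q_*}\mathcal M_H$ within $Sp(n_H)$. For any brane, $T_{q_*}\mathcal N_H$ is an invariant Lagrangian subspace, so (2) is necessary.

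Conversely, assume (1) and (2), and pick any point $z=(q_*,Q)$ of the twistor space. The closure $H$ of the group generated by the $\xi_v$ is a compact group of isometries of a ball around $q_*$. It acts holomorphically on the twistor space, preserves the contact structure, and fixes the fibre over $q_*$ pointwise. Averaging over $H$ therefore gives an invariant holomorphic contact form $\theta$ near $z$, and holomorphic coordinates in which $H$ acts linearly.

In these coordinates, the hyperplane tangent to the contact plane at $z$ is invariant, and $d\theta$ is symplectic on it near $z$. The equivariant Darboux theorem [18] states that a symplectic form invariant under a compact group is equivariantly equivalent, near a fixed point, to its constant part. Its proof applies unchanged to holomorphic forms. By (2), we obtain an invariant complex Lagrangian submanifold $\ell$ through $z$.

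On $\ell$ we have $\theta=du$, with $u$ holomorphic, invariant and zero at $z$. Move each $x\in\ell$ along the Reeb field of $\theta$ for the complex time $-u(x)$. The pull-back of $\theta$ becomes $du-du=0$, so the result is an invariant Legendrian submanifold. This gives (b).

As $\xi_v$ is tangent to $\mathcal N_H$, (2.2b) shows that $Q\times P_v$ is covariantly constant along it. It vanishes at $q_*$, and hence everywhere, which gives (c). For $n_H=0$ there is nothing to construct, and (c) is just $P_v=0$. This proves the statement.

At $\Phi_*$ we have $\nabla T=0$, because $P_x=0$ and $\xi^X=0$. Now take
$$ds^2=e^{2ky}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad y_1\le y\le y_2,\qquad\Phi=\Phi_*,\qquad A^I=0,\tag{5.2}$$
and choose branes with $Q(\Phi_*)=P/|P|$ at $y_2$ and $Q(\Phi_*)=-P/|P|$ at $y_1$. Their tensions are $\pm3k$, and $K_{\mu\nu}=\pm kg_{\mu\nu}$, so all of (3.6) hold. The two operators $\Gamma$ coincide, and the four spinors $\epsilon=e^{ky/2}\epsilon_0$ with $\Gamma\epsilon_0=\epsilon_0$ make (2.6) vanish.

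Since $\mathfrak h=0$ is always allowed, *every supersymmetric $AdS_5$ vacuum of (2.5) gives a Randall-Sundrum model with unbroken $N=1$ supersymmetry.*

## 6. $Sp(n')\times Sp(1)$-Gauged Alternative Supergravity with Branes

The theory of [12] is the two-form version of a special case of (2.5), as follows from [19]. In this section $I=0,\dots,n$ labels the vectors of [12], whose gauge algebra has the invariant metric $\eta=\mathrm{diag}(-,+,\dots,+)$. There is one more vector $A^\sharp$, dual to the two-form, which gauges nothing. The cubic form and the solution of its constraint are
$$C(h)=-3h^\sharp\,\eta(h,h),\qquad h^\sharp=e^{-2\sigma},\qquad h^I=\tfrac1{\sqrt3}e^\sigma L^I,\qquad\eta(L,L)=-1.\tag{6.1}$$
From $a=-\frac13\partial\partial\ln C$ and (2.5b) we get
$$a_{\sharp\sharp}=\tfrac13e^{4\sigma},\qquad a_{IJ}=2e^{-2\sigma}(\eta_{IJ}+2L_IL_J),\qquad V=e^{2\sigma}\Big(\eta^{IJ}P_I\cdot P_J+\tfrac14g_{XY}\xi_I^X\xi^Y_JL^IL^J\Big).\tag{6.2}$$
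Up to normalization conventions, the last two are the vector couplings and potential in (4.16) of [12].

We first solve (a). The polynomial $v^\sharp\eta(v,v)$ vanishes on the vector space $\mathfrak h$ only if one of its two factors does. There are accordingly two types of branes.

*Type I.* Here $v^\sharp=0$ on $\mathfrak h$, and (3.3) reads $\eta(v,L)=0$. This has solutions precisely when $\mathfrak h$ is a spacelike subalgebra.

*Type II.* Otherwise the projection of $\mathfrak h$ to $\mathbb R^{1,n}$ is totally null, and so at most one-dimensional. The generator $e_\sharp$ of $A^\sharp$ cannot lie in $\mathfrak h$, since $h_\sharp=\frac13e^{2\sigma}\ne0$. Thus $\mathfrak h$ is spanned by $e_\sharp+\kappa$ with $\kappa$ null, and on the brane
$$A^I_\mu=\kappa^I\mathcal A_\mu,\qquad A^\sharp_\mu=\mathcal A_\mu,\qquad e^{3\sigma}=2\sqrt3\,\eta(\kappa,L).\tag{6.3}$$
The time orientation of $\kappa$ must make the right side positive. For $n\ge2$, no reflection symmetry produces this condition. A reflection acts linearly on $(h^\sharp,h^I)$, so its fixed points lie in a hyperplane. The locus (6.3) is instead an open part of the irreducible quadric $\eta(h+h^\sharp\kappa,\,h+h^\sharp\kappa)=0$.

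We next solve (b) and (c) on $Sp(n',1)/Sp(n')\times Sp(1)$. For $Z=(z^0,p_0,z^a,p_a)\in\mathbb C^{2n'+2}$, define
$$\langle Z,Z\rangle=|z^0|^2+|p_0|^2-|z^a|^2-|p_a|^2,\qquad jZ=(-\bar p_0,\bar z^0,\bar p_a,-\bar z^a).\tag{6.4}$$
The generators $t_I$ of $Sp(n',1)$ preserve this form and commute with $j$. The gauged $Sp(1)$ acts on $(z^0,p_0)$ by $\frac g2\tau_r$, and $Sp(n')$ acts on the remaining components.

A point of the coset with an $Sp(1)$ frame is a pair $u=(Z,jZ)$ with $\langle Z,Z\rangle=1$. The connection and moment maps are the $2\times2$ matrices
$$\omega\cdot\tau=\langle u,du\rangle,\qquad P_I\cdot\tau=\langle u,t_Iu\rangle.\tag{6.5}$$
Conditions (b) and (c) set their off-diagonal entries to zero:
$$\langle jZ,dZ\rangle=z^0dp_0-p_0dz^0+z^adp_a-p_adz^a=0,\qquad\langle jZ,t_vZ\rangle=0.\tag{6.6}$$
Both are homogeneous, so we may drop the normalization of $Z$. For any holomorphic function $f(z^a)$, the first is solved, in the region $\langle Z,Z\rangle>0$, by
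$$\boxed{Z=\big(1,\ 2f-z^a\partial_af,\ z^a,\ \partial_af\big),\qquad T=\sqrt2\,e^\sigma L^I\,\frac{i\langle Z,t_IZ\rangle}{\langle Z,Z\rangle}}\tag{6.7}$$
This is the general local solution, up to the exchanges $(z,p)\to(p,-z)$ of conjugate pairs, which belong to $Sp(n')\times Sp(1)$. Indeed, after such exchanges we can set $z^0=1$ and use the $z^a$ as coordinates on the Legendrian submanifold. Then $f=\frac12(p_0+z^ap_a)$ obeys $df=p_adz^a$.

To return to the two-form, we write the Chern-Simons term as a multiple of $F^\sharp\wedge\omega_3$, with $\omega_3$ the Chern-Simons three-form of $\eta$. The boundary term from this step vanishes by (a). We then replace $F^\sharp$ by an independent two-form $\mathcal F$, with $\delta\mathcal F=d(\delta A^\sharp)$ and the boundary condition $\mathcal F|_\Sigma=d\mathcal A$. Here $\mathcal A=0$ for type I.

The boundary terms of section 4 still cancel. The volume term $\bar\Psi Y$ is now proportional to $d\mathcal F$. It is cancelled, for a suitable $\delta B$, by adding
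$$\int B\wedge d\mathcal F=-\int dB\wedge\mathcal F+\int_\Sigma B\wedge d\mathcal A.\tag{6.8}$$
Take the right side as the definition of the added term. Then $\mathcal F$ is auxiliary, and $\mathcal F|_\Sigma=d\mathcal A$ becomes the Neumann condition of $B$. Eliminating $\mathcal F$ produces the kinetic term $e^{-4\sigma}G^2$ of [12]. The brane action is (4.3), with the extra coupling $\int_\Sigma B\wedge d\mathcal A$ for type II. In these variables the invariance uses the Neumann condition of $B$ in place of the Dirichlet condition of $A^\sharp$.

We can now see how the two obstructions of [12] disappear. First, the tension has to be invariant only under $\mathfrak h$, since the other gauge parameters vanish on $\Sigma$. In fact $\mathfrak h$ never contains the whole $Sp(1)$ factor, because (6.6) would then force $z^0=p_0=0$. Second, the hyperino variation is cancelled by the dependence of $Q\cdot P_I$ on the hyperscalars, through (4.5). This requires exactly half of those scalars to be fixed on the brane. Without hypermultiplets, and for an $SO(2)$ gauging, $T$ reduces to the tension proportional to $e^\sigma V_IL^I$ in (5.13) of [12].

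We finally give an exact two-brane solution of the fully gauged theory. Take $\mathfrak h=0$ and $f=0$, with opposite signs of $Q$ at the two ends. Set the vectors, the two-form and the hyperscalars to zero. Let $L^0=\cosh\varphi$ and $L^3=\sinh\varphi$, where $3$ is the third $Sp(1)$ direction. This truncation is consistent: $V$ and $T$ are even in the hyperscalars, and $L$ moves on a geodesic orthogonal to the gauge orbits, along which $\nabla T$ points.

With $m=g/\sqrt2$, we have $V=\frac34g^2e^{2\sigma}$ and $T=\pm me^\sigma\sinh\varphi$. In terms of $\hat g_{MN}=e^{2\sigma}g_{MN}$, the field equations are
$$\hat R_{MN}+3\hat\nabla_M\hat\nabla_N\sigma=\partial_M\varphi\,\partial_N\varphi,\qquad\hat\nabla^M(e^{-3\sigma}\partial_M\varphi)=0,\qquad\hat\Box\,e^{-3\sigma}=-\tfrac32g^2e^{-3\sigma}.\tag{6.9}$$
They are solved for $0<my<\pi$ by
$$\hat g_{MN}=\eta_{MN},\qquad e^{-3\sigma}=e^{gt}\sin my,\qquad\sinh\varphi=\cot my.\tag{6.10}$$
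At either end, the Neumann conditions (3.6) reduce to $3\partial_y\sigma=-m\sinh\varphi$ and $\partial_y\varphi=-m\cosh\varphi$. These hold for every $y$, so the two branes can be placed anywhere in the interval.

## 7. Concluding Remarks

We have classified the supersymmetric branes defined in section 3, for all couplings of 5D, $N=2$ supergravity to vector multiplets and hypermultiplets, and have given their action (4.3). Neither a reflection symmetry nor an Abelian gauging is needed. The hyperscalars lie on a Legendrian submanifold, which need not be totally geodesic. The vector multiplet scalars obey a condition linear in $h_I$, which is in general quadratic in the $h^I$ on which parities act.

The restriction $\partial_x(P/|P|)=0$ of [11] is therefore not required for local supersymmetry of a theory with branes. It remains a condition on flat supersymmetric domain-wall solutions [15], so a given brane system need not have a supersymmetric vacuum. Section 5 supplies such vacua whenever the bulk has a supersymmetric $AdS_5$ point.

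Our analysis is classical and local on the scalar manifold, and we have not constructed the higher-order fermion terms. We have also not included self-dual tensor multiplets, brane kinetic terms or brane-localized matter. With charged chiral fermions, one-loop anomalies would have to be combined with the inflow from $C|_{\mathfrak h}$, as in [10].

## Appendix A: Notations and Conventions

The signature is $(-,+,+,+,+)$, and the sign of $R$ is such that spheres have positive curvature. Symplectic Majorana doublets form a real eight-dimensional space, on which $i\gamma_M$ and $\tau_r$ are mutually commuting real operators, with $\tau_r\tau_s=-\delta_{rs}+\epsilon_{rst}\tau_t$. With $\bar\epsilon\chi\equiv\bar\epsilon^i\chi_i$, anticommuting spinors obey
$$\bar\epsilon\,\gamma_{M_1\cdots M_p}\chi=-(-1)^{p(p-1)/2}\,\bar\chi\,\gamma_{M_1\cdots M_p}\epsilon,\qquad\overline{(\tau_r\epsilon)}\,\chi=-\bar\epsilon\,\tau_r\chi.\tag{A.1}$$
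Thus $\Gamma^2=1$ and $\overline{(\Gamma\epsilon)}\chi=-\bar\epsilon\Gamma\chi$. The product $\bar\epsilon\chi$ vanishes on each eigenspace of $\Gamma$, and pairs the two non-degenerately.

For $Q=(0,0,1)$, $\Gamma$ commutes with $\gamma_n$ and $\tau_3$, and anticommutes with $\gamma_\mu$ and $\tau_{1,2}$. On $\Sigma$ we use
$$\nabla_\mu=\nabla^\Sigma_\mu+\tfrac12K_{\mu\nu}\gamma^\nu\gamma_n,\qquad\gamma^{\mu n\nu}=-\gamma^{\mu\nu}\gamma_n,\qquad\gamma^{\mu\nu}\gamma^\rho=\gamma^{\mu\nu\rho}+\gamma^\mu g^{\nu\rho}-\gamma^\nu g^{\mu\rho}.\tag{A.2}$$

In terms of the vielbein $f^X_{iA}$, hyperino $\zeta^A$ and curvature $\mathcal R^r_{XY}$ of [15], our variables are $\zeta^X_i=-2f^X_{iA}\zeta^A$ and $J^r_{XY}=-2\mathcal R^r_{XY}$. Eq. (2.6d) then follows from eqs. (2.16), (2.17) and (2.37) of [15].

The quaternion algebra gives $\Pi J_r\tau_r=J_r\tau_r\Pi=\Pi$ for each fixed $r$. Hence $\Pi$ is a projector, $\Pi\tau_r=-\Pi J_r$, and (2.3) is equivalent to $J_r\tau_r\zeta=\zeta$ for each $r$. It is self-adjoint because $J_r$ and $\tau_r$ are both antisymmetric.
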